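\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}}{\ $\square$\bigskip}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Analytic spacetimes as Einstein-Vlasov solutions and shearing perfect fluids in kinetic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture from the 1980s asserts that a gas described by relativistic kinetic theory can be an exact perfect fluid only if its flow is
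shear-free. We disprove it. Every real analytic perfect fluid spacetime with $0<3\wp<\mu$, where $\wp$ is the pressure and $\mu$ the energy density,
is locally a solution of the Einstein-Vlasov system, whatever its shear, expansion and rotation. Radiation fluids are realized by massless
particles, and a similar result holds with collisions in the relaxation time model. The reason is that the Vlasov equation imposes no local
condition on a finite family of analytic moments, apart from the conservation laws and pointwise realizability. This also gives an algebraic
characterization of the analytic metrics which locally solve the Einstein-Vlasov system.
\end{abstract}

\section{Introduction}

In kinetic theory, matter is described by a non negative function $f$ on the mass shell bundle of a spacetime, and the stress-energy tensor $T$ is
its second moment. If $f$ is isotropic with respect to a unit timelike vector field $u$, then $T$ is a perfect fluid with velocity $u$, and this
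fluid is very special. Ehlers, Geren and Sachs \cite{EGS} showed that $u$ is shear-free if there are no collisions, and Treciokas and Ellis
\cite{TE} extended this to the Boltzmann equation. Later, Ellis, Treciokas and Matravers \cite{ETM} obtained the vanishing of the shear from weaker
hypotheses on the multipoles of $f$. These theorems support the usual argument which leads from the isotropy of the background radiation to the
Robertson-Walker models, \cite{CM}.

However, $T$ can be a perfect fluid when $f$ is not isotropic. The example in \cite{EMT} is of this kind, but it is a Robertson-Walker space, so it
has no shear either. This led to the conjecture that \textit{in kinetic theory, a perfect fluid with positive pressure is shear-free}. It is one of
the two conjectures on which Collins based his argument for the uniqueness of the Friedmann models, \cite{Collins}. The other one says that a
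shear-free expanding fluid does not rotate. We know of no previous proof or counterexample. In Newtonian stellar dynamics one does consider
differentially rotating models with isotropic velocity dispersion, \cite{BT}, but they are stationary.

We show that the conjecture is false, and that locally there is no kinematic restriction at all. Any analytic perfect fluid spacetime whose pressure
lies in the range allowed for a gas is generated, near each point, by a smooth non negative solution of the Vlasov equation (theorem \ref{fluid}).
For the ideal gas, the same is true with the collision term of Anderson and Witting and any relaxation time (theorem \ref{collisions}). We do not
treat the binary collision integral of Boltzmann. The underlying result is theorem \ref{moments}, which realizes any finite family of analytic
moments satisfying the obvious necessary conditions. It implies that an analytic metric is locally an Einstein-Vlasov solution if and only if its
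Einstein tensor satisfies an algebraic condition (theorem \ref{rainich}). These statements cannot be extended to all smooth moments (example
\ref{nonanalytic}) and cannot be made global (theorem \ref{closed}).

The problem is to find a first integral of the geodesic flow with prescribed moments. On a simple Riemannian manifold this is dual to the
injectivity of the geodesic ray transform, and it is studied through an elliptic normal operator, \cite{PU,PZ}. Ellipticity is lost when only
causal directions are available; see \cite{Stefanov} for the light ray transform of functions on analytic spacetimes. Our proof uses complex
geodesics instead. First we write the moments as residues of a holomorphic first integral. This step adapts the idea of the Penrose transform
\cite{EPW} to the space of complex null geodesics, \cite{LeBrun}. Then we move the contour of integration to real momenta, using a theorem of Siu
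\cite{Siu} on Stein neighborhoods.

\section{Preliminaries}

Let $(M,g)$ be a four dimensional time oriented Lorentzian manifold with signature $(-,+,+,+)$, and fix a mass $m\geq0$. Near a point $o$ we take
an orthonormal frame $e_0,\dots,e_3$, with $e_0$ future pointing, and coordinates $x^a$ centered at $o$ with $e_a=\partial_a$ at $o$. If $g$ is
analytic, we choose them analytic. Writing $p=p^ae_a$, each mass shell is identified with
\begin{equation*}
\cP=\{p\in\mathbb{R}^4: p^0>0,\ -(p^0)^2+(p^1)^2+(p^2)^2+(p^3)^2=-m^2\},
\end{equation*}
which carries the invariant measure $d\nu=dp^1dp^2dp^3/p^0$. If $\nabla_{e_a}e_b=\Gamma^c_{ab}e_c$, the geodesic spray is
\begin{equation*}
\xi=p^ae_a-p^aY_a,\qquad Y_a=\Gamma^c_{ab}\,p^b\frac{\partial}{\partial p^c}.
\end{equation*}
The \textit{moments} of a function $f(x,p)$ are the symmetric tensors $M_j[f]=\int_{\cP}p^{\otimes j}f\,d\nu$. The particle current is $N[f]=M_1[f]$
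and the stress-energy tensor is $T[f]=M_2[f]$. The Einstein-Vlasov system with cosmological constant $\Lambda$ is
\begin{equation*}
Ric-\tfrac12Rg+\Lambda g=T[f],\qquad \xi f=0,\qquad f\geq0.
\end{equation*}

To include collisions later, we fix a one-form $\alpha$ and put $D=\xi+\alpha(p)$. The Vlasov equation corresponds to $\alpha=0$. Integration by
parts gives $\dv M_j[f]+i_\alpha M_j[f]=M_{j-1}[Df]$. Accordingly, we say that a family $M_0,\dots,M_r$ of symmetric contravariant tensor fields,
$M_j$ of rank $j$, is \textit{$\alpha$-admissible} if
\begin{equation}\label{adm}
\dv M_j+i_\alpha M_j=0\quad(1\leq j\leq r),\qquad \tr M_j=-m^2M_{j-2}\quad(2\leq j\leq r).
\end{equation}
The moments of a solution of $Df=0$ form such a family.

Given $P\in\cP$, let $u_P$ be the geodesic vector field near $o$ whose components along $\{x^0=0\}$ are constant and equal to $P$. The map
$\Psi(x,P)=(x,u_P(x))$ is the identity for $x=o$, and it takes the field $u_P(x)$, which has no component along $\cP$, to $\xi$. Let $J(x,P)$ be the
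Jacobian of $P\mapsto u_P(x)$ with respect to $d\nu$. By Liouville's theorem, $\dv(Ju_P)=0$. Hence, $Dh=0$ if and only if $\rho=J\,(h\circ\Psi)$
satisfies
\begin{equation}\label{cont}
\dv(\rho\, u_P)+\alpha(u_P)\rho=0
\end{equation}
for each $P$, and moreover $M_j[h]=\int_{\cP}\rho\,u_P^{\otimes j}d\nu(P)$.

We need the complex version of these objects. Suppose that $g$, the frame and $\alpha$ are analytic and depend analytically on real parameters
$\sigma$ near $0$, with $e_a=\partial_a$ at $x=0$, $\sigma=0$. They extend holomorphically to a small complex ball $B$ in the variables
$z=(x,\sigma)$. If $m=0$, put $d=2$. If $m>0$, put $d=3$ and add a variable $p^4$, on which $\xi$ does not act, so that $\cP$ corresponds to $p^4=m$.
Write
\begin{equation*}
w=p^3,\qquad k=(k_0,\dots,k_d)=(p^0,p^1,p^2)\ \text{ or }\ (p^0,p^1,p^2,p^4).
\end{equation*}
In both cases $\cP$ lies in the complex manifold
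\begin{equation*}
\cC=\{(k,w)\neq0: w^2=q(k)\},\qquad q(k)=k_0^2-k_1^2-\dots-k_d^2,
\end{equation*}
and $\xi$ is a holomorphic vector field on $B\times\cC$. The form $\varpi=dk_0\wedge\dots\wedge dk_d/w$ is a holomorphic volume form on $\cC$,
invariant under the complex special orthogonal group. So it is preserved by each $Y_a$, and
\begin{equation}\label{divY}
\dv_\varpi(p^aY_a)=\Gamma^a_{ab}p^b=p^b\dv e_b.
\end{equation}
The fields $u_P$ and the map $\Psi$ are holomorphic near $\{0\}\times\{P\in\cC:P^0\neq0\}$, and $u_{cP}=c\,u_P$. By (\ref{divY}), $\xi$ preserves
the product of $\varpi$ and the volume form of $g$. Therefore $\dv(Ju_P)=0$ still holds when $J$ is the Jacobian with respect to $\varpi$.

\begin{lemma}\label{transport}
Let $\xi$ be a holomorphic vector field on a complex manifold, $S$ a subset, and $A$, $G$, $\tau$ holomorphic functions near $S$. If $\tau=0$ and
$\xi\tau\neq0$ at every point of $S$, then $\xi H+AH=G$ has a holomorphic solution near $S$.
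\end{lemma}

\begin{proof}
Near each point of $S$ there is a unique germ of solution vanishing on $\{\tau=0\}$, obtained by integrating along $\xi$. By uniqueness, these germs
form a section over $S$ of the sheaf of holomorphic functions. Such a section extends to a neighborhood of $S$.
\end{proof}

\begin{lemma}\label{cover}
Let $q$ be holomorphic on an open set $W\subset\mathbb{C}^{d+1}$, with $dq\neq0$ where $q=0$. Any holomorphic function on the double cover
$\{w^2=q(k)\}$ is uniquely written as $F=F'(k)+wF''(k)$, with $F'$ and $F''$ holomorphic on $W$. If $Z$ is the preimage of an oriented
$(d+1)$-torus $\mathbb{T}\subset W\setminus\{q=0\}$, then
\begin{equation*}
\int_ZF\,\frac{dk}{w}=2\int_{\mathbb{T}}F''dk.
\end{equation*}
In particular, this integral only depends on the homology class of $\mathbb{T}$ in $W$.
\end{lemma}

\begin{proof}
Take the even and odd parts of $F$ under $w\mapsto-w$. Near a zero of $q$ we can use $q$ as a coordinate on $W$ and $w$ as a coordinate on the
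cover, which shows that $F'$ and $F''$ are holomorphic. The terms $F'dk/w$ of the two sheets cancel.
\end{proof}

\section{Complex first integrals}

In this section $M_0,\dots,M_r$ is an $\alpha$-admissible family which is analytic in $z=(x,\sigma)$. It defines a linear functional $\ell_z$ on the
homogeneous polynomials of degree $r$ in $(k,w)$ by
\begin{equation*}
\ell_z\big(p^{a_1}\cdots p^{a_j}(p^4)^{r-j}\big)=m^{r-j}M_j^{a_1\dots a_j}(z),\qquad 0\leq a_i\leq3.
\end{equation*}
If $m=0$, we only use $j=r$ and omit the factors $(p^4)^{r-j}$ and $m^{r-j}$. The trace conditions in (\ref{adm}) say that $\ell_z$ vanishes on
the multiples of $w^2-q(k)$.

Consider the open subsets of $\cC$
\begin{equation*}
\cC_*=\{k_0\cdots k_d\neq0\},\qquad \cC_j=\{k_i\neq0\text{ for all }i\neq j\}.
\end{equation*}
Let $Z\subset\cC_*$ be the preimage of a torus $\{|k_i|=r_i,\ 0\leq i\leq d\}$ on which $q\neq0$, and define
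\begin{equation*}
\Res F=\frac{1}{2(2\pi i)^{d+1}}\int_ZF\varpi.
\end{equation*}
If $F=F'+wF''$ is holomorphic on $\cC_*$, then $\Res F$ is the coefficient of $(k_0\cdots k_d)^{-1}$ in the Laurent series of $F''$, by lemma
\ref{cover}.

\begin{proposition}\label{residue}
There is a holomorphic solution $F$ of $DF=0$ near $\{0\}\times\cC_*$ with the following property. For each cycle $Z$ as above and all $z$ close
enough to $0$, we have $\Res(FQ)=\ell_z(Q)$ for every homogeneous polynomial $Q$ of degree $r$.
\end{proposition}

\begin{proof}
Modulo $w^2-q(k)$, the monomials $k^\beta$ with $|\beta|=r$ and $wk^\gamma$ with $|\gamma|=r-1$ are a basis of the homogeneous polynomials of degree
$r$. Hence the function
\begin{equation*}
F_0=\frac{1}{k_0\cdots k_d}\Big(\sum_{|\beta|=r}\ell_z(k^\beta)\,wk^{-\beta}+\sum_{|\gamma|=r-1}\ell_z(wk^\gamma)\,k^{-\gamma}\Big)
\end{equation*}
satisfies $\Res(F_0Q)=\ell_z(Q)$. It is homogeneous of degree $-r-d$ in $(k,w)$.

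By (\ref{divY}) and Stokes' theorem on $Z$, any holomorphic function $G$ on $B\times\cC_*$ satisfies $\Res(\xi G)=\dv\big(\Res(Gp^a)e_a\big)$. Take
$G=F_0\,(p^4)^{r-j}\theta(p,\dots,p)$, where $\theta$ is a symmetric covariant tensor field of rank $j-1$. Since
$\xi(\theta(p,\dots,p))=(\nabla\theta)(p,\dots,p)$, we get
\begin{equation*}
\Res\big(DF_0\cdot(p^4)^{r-j}\theta(p,\dots,p)\big)=m^{r-j}\langle\theta,\dv M_j+i_\alpha M_j\rangle=0.
\end{equation*}
So $\Res(DF_0\cdot Q)=0$ for all homogeneous polynomials $Q$ of degree $r-1$.

Now, $DF_0$ is a finite combination of Laurent monomials $k^\mu$ and $wk^\mu$ of total degree $1-r-d$, with coefficients holomorphic in $z$. Those
monomials in which all the exponents $\mu_i$ are negative are $wk^{-\beta}/(k_0\cdots k_d)$ with $|\beta|=r-1$ and $k^{-\gamma}/(k_0\cdots k_d)$ with
$|\gamma|=r-2$. Their coefficients are $\Res(DF_0\cdot k^\beta)$ and $\Res(DF_0\cdot wk^\gamma)$, which vanish. Thus in each remaining monomial some
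exponent is non negative, and
\begin{equation*}
DF_0=G_0+\dots+G_d,\qquad G_j\text{ holomorphic on }B\times\cC_j.
\end{equation*}
At $z=0$ we have $\xi x^0=k_0$ and $\xi x^1=k_1$. Lemma \ref{transport}, with $\tau=x^0$ if $j\neq0$ and $\tau=x^1$ if $j=0$, gives a solution of
$DH_j=G_j$ near $\{0\}\times\cC_j$. For small $z$, the function $H_j$ is holomorphic near the preimage of the solid torus
$\{|k_j|\leq r_j,\ |k_i|=r_i\text{ for }i\neq j\}$. Therefore $\Res(H_jQ)=0$ by lemma \ref{cover}, and $F=F_0-\sum_jH_j$ is the required solution.
\end{proof}

The cycle $Z$ is made of complex momenta. Next we replace it by a cycle of complex multiples of real momenta, which expresses the given tensors as a
superposition of dusts with densities of both signs.

\begin{proposition}\label{dusts}
Let $\Omega\subset\cP$ be an open set containing a point with $p^3=0$. There exist a compact manifold $\Sigma$ with a smooth density $ds$, a smooth
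map $P:\Sigma\rightarrow\Omega$, and a smooth real function $\rho(z,s)$, defined for $s\in\Sigma$ and real $z$ near $0$, such that $\rho(\cdot,s)$
solves (\ref{cont}) with $P=P(s)$ and
\begin{equation}\label{super}
M_j=\int_\Sigma\rho(\cdot,s)\,u_{P(s)}^{\otimes j}\,ds,\qquad 0\leq j\leq r.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. A Stein manifold joining the two cycles.} The point of $\Omega$ with $w=0$ gives a unit vector $(k_1,\dots,k_d)/k_0\in\mathbb{R}^d$.
Near it, we can choose $y$ and small numbers $\delta_i>0$, with $\delta_1^2>\delta_2^2+\dots+\delta_d^2$, such that every $v$ in the box
$\prod_i[y_i-\delta_i,y_i+\delta_i]$ satisfies $|v|<1$ and
\begin{equation}\label{box}
(k,w)=\big(1,v,\pm\sqrt{1-|v|^2}\big)\ \text{ has a multiple in }\Omega,
\end{equation}
this multiple depending smoothly on $v$. For $a\in\mathbb{C}$ and $b\in(\mathbb{C}\setminus\{0\})^d$, define $k(a,b)$ by
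\begin{equation*}
k_0=2a,\qquad k_i=\delta_ib_i+2ay_i+\delta_i\frac{a^2}{b_i}\quad(1\leq i\leq d).
\end{equation*}
Suppose that $|b_i|=1$ for all $i$. Then $k(a,b)\neq0$, and we have the following facts.
\begin{enumerate}
\item If $|a|=1$, then $k_i/k_0=y_i+\delta_i\operatorname{Re}(b_i/a)$ lies in the box. In particular $q(k)\neq0$.

\item If $|a|<1$, then the Jacobian $2\prod_i\delta_i(1-a^2/b_i^2)$ of $k(a,b)$ is not zero.

\item There is $\eta\in(0,1/6)$ such that, if $|a|\leq6\eta$, the functions $q,k_1,\dots,k_d$ do not vanish on the segment from $k(a,b)$ to
$(2a,\delta_1b_1,\dots,\delta_db_d)$. This is true for $a=0$ by the choice of the $\delta_i$, and it extends by compactness.
\end{enumerate}
By (1) and (2), the function $q(k(a,b))$ has no critical zeros on $\{|a|\leq1,\ |b_i|=1\}$. So, for small $\eta'>0$,
\begin{equation*}
S=\{(a,b,w):|a|<1+\eta',\ 1-\eta'<|b_i|<1+\eta',\ w^2=q(k(a,b))\}
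\end{equation*}
is a closed submanifold of a product of plane domains, hence a Stein manifold. Let $\lambda:S\rightarrow\cC$ be the map $(k(a,b),w)$. Taking $\eta'$
smaller, we can assume that $\lambda$ is a local biholomorphism on $\{|a|<6\eta\}$ and that it maps $\{0<|a|<6\eta\}$ into $\cC_*$. Let
$Z_t\subset S$ be the preimage of the torus $\{|a|=t,\ |b_i|=1\}$. We will use $t=3\eta$ and $t=1$, for which $q\neq0$ on the torus.

\smallskip
\textit{Step 2. Lifting the spray.} Consider the maps
\begin{equation*}
\Phi_-(z,s)=(z,\lambda(s)),\qquad \Phi_+(z,s)=\Psi(z,\lambda(s)).
\end{equation*}
The first one is a local biholomorphism on $B\times(S\cap\{|a|<6\eta\})$. The second one is defined near $\{0\}\times(S\cap\{|a|>\eta\})$. They
agree for $z=0$. Hence $\Phi_+=\Phi_-\circ\chi$ on a neighborhood $W$ of $\{0\}\times(S\cap\{\eta<|a|<6\eta\})$, where $\chi$ is a biholomorphism
onto its image, which preserves $z$ and is the identity for $z=0$. Shrink $W$ so that $\chi$ changes $|a|$ by less than $\eta$, and so that
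$\Phi_+(W)$ lies in the domain of the function $F$ of proposition \ref{residue}.

Put $U_-=B\times(S\cap\{|a|<4\eta\})$. Let $U_+\subset\{|a|>2\eta\}$ be an open neighborhood of $\{0\}\times(S\cap\{|a|>2\eta\})$ in the domain of
$\Phi_+$, such that $U_+\cap\{|a|\leq5\eta\}\subset W$. Glue $U_+$ and $U_-$ by identifying $\zeta\in U_+\cap W$ with $\chi(\zeta)$ whenever
$\chi(\zeta)\in U_-$. Such points $\zeta$ satisfy $|a|<5\eta$, so their limits in $U_+$ belong to $W$. Thus the graph of the identification is closed
in $U_+\times U_-$, and we obtain a Hausdorff complex manifold $X$.

The function $z$ is a submersion on $X$ whose fibre over $0$ is $S$, and $\Phi_\pm$ define a holomorphic map $\Phi:X\rightarrow B\times\cC$. There is
a holomorphic vector field $\tilde\xi$ on $X$ which is $\Phi$-related to $\xi$. On $U_-$ it is the pullback of $\xi$, and on $U_+$ it is
$u_{\lambda(s)}$, with no component along $S$. The two definitions agree on the overlap because $\Phi$ is a local biholomorphism there. Put
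$\tilde D=\tilde\xi+\alpha(p)\circ\Phi$.

\smallskip
\textit{Step 3. Splitting the first integral.} A closed Stein submanifold of a complex manifold has a Stein neighborhood, \cite{Siu}. Replace $X$ by
such a neighborhood of $S$, and $U_\pm$ by their intersections with it. The first Cousin problem is solvable on a Stein manifold, \cite{HorSCV}, so
\begin{equation*}
F\circ\Phi=F_+-F_-\quad\text{on }U_+\cap U_-,
\end{equation*}
with $F_\pm$ holomorphic on $U_\pm$. As $DF=0$, the functions $\tilde DF_\pm$ define a holomorphic function $G$ on $X$.

The functions $p^0,\dots,p^3$ have no common zero on $\cC$. Since $X$ is Stein, there are holomorphic functions $c_0,\dots,c_3$ on $X$ with
$\sum_jc_j\,(p^j\circ\Phi)=1$. Then $\tau=\sum_jc_jx^j$ satisfies $\tau=0$ and $\tilde\xi\tau=1$ on $S$. Lemma \ref{transport} gives a solution of
$\tilde DH=G$ near $S$. Subtracting $H$ from both $F_+$ and $F_-$, we can assume that $\tilde DF_\pm=0$ near $S$.

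\smallskip
\textit{Step 4. Moving the contour.} Let $Q$ be a homogeneous polynomial of degree $r$ and let $z$ be small. On the fibre of $X$ over $z$, the form
$\omega=\Phi^*(Q\varpi)$ is holomorphic of top degree, so its products with holomorphic functions are closed. Denote by $Z_t^\pm$ the cycle
$\{z\}\times Z_t$ in the chart $U_\pm$. By lemma \ref{cover}, applied in the variables $(a,b)$,
\begin{equation*}
\int_{Z_1^+}F_+\omega=\int_{Z_{3\eta}^+}F_+\omega,\qquad \int_{Z_{3\eta}^-}F_-\omega=0.
\end{equation*}
The cycles $Z_{3\eta}^+$ and $Z_{3\eta}^-$ coincide for $z=0$, so for small $z$ they are homotopic in the fibre of $U_+\cap U_-$. By fact (3),
$\lambda(Z_{3\eta})$ is homotopic in $\cC_*$ to the preimage $Z$ of the torus $\{|k_0|=6\eta,\ |k_i|=\delta_i\}$. Therefore
\begin{equation*}
\int_{Z_1^+}F_+\omega=\int_{Z_{3\eta}^-}(F\circ\Phi)\,\omega=\int_ZFQ\varpi=2(2\pi i)^{d+1}\ell_z(Q).
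\end{equation*}

By fact (1) and (\ref{box}), on $\Sigma=Z_1$ we have $\lambda(s)=c(s)P(s)$, with smooth maps $P:\Sigma\rightarrow\Omega$ and
$c:\Sigma\rightarrow\mathbb{C}\setminus\{0\}$. So on $Z_1^+$,
\begin{equation*}
F_+\omega=Q(u_{P(s)})\,F_+(z,s)\,J(z,\lambda(s))\,c(s)^r\,\lambda^*\varpi.
\end{equation*}
The equations $\tilde DF_+=0$ and $\dv(Ju_{\lambda(s)})=0$ show that $F_+J$ solves (\ref{cont}) with $P=\lambda(s)$. Dividing by $c(s)$, it also
solves it with $P=P(s)$. Define $\rho$, for real $z$, by letting $\rho\,ds$ be the real part of $F_+Jc^r\lambda^*\varpi/(2(2\pi i)^{d+1})$. As
$u_{P(s)}$ is real, $\rho$ solves (\ref{cont}) and $\ell_z(Q)=\int_\Sigma\rho\,Q(u_{P(s)})\,ds$ for all real $Q$.

If $m>0$, the component $p^4$ of $u_{P(s)}$ equals $m$, and this is (\ref{super}). If $m=0$, we have obtained (\ref{super}) only for $j=r$. In this
case, do the construction for each $j\leq r$, obtaining $(\Sigma_j,P_j,\rho_j)$. Take distinct numbers $\kappa_0,\dots,\kappa_r$ close to $1$, and
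coefficients $c_{jl}$ with $\sum_lc_{jl}\kappa_l^i=\delta_{ij}$ for $0\leq i,j\leq r$. Since $u_{\kappa P}=\kappa u_P$, the disjoint union of the
triples $(\Sigma_j,\kappa_lP_j,c_{jl}\rho_j)$ satisfies (\ref{super}) for all $j$.
\end{proof}

\section{Distribution functions with prescribed moments}

We now use the parameters $\sigma$ to turn the superposition of dusts into a smooth and small function. In this section $g$ and $\alpha$ are fixed
and analytic.

\begin{lemma}\label{small}
Let $\Omega\subset\cP$ be an open set containing a point with $p^3=0$. Let $M_0^\varepsilon,\dots,M_r^\varepsilon$ be $\alpha$-admissible families
which are analytic in $(x,\varepsilon)$ near $(0,0)$ and vanish at $(0,0)$. Then there are a compact set $K\subset\Omega$ and a constant $C\geq1$
with the following property. For each small $\varepsilon>0$, there is a smooth function $h_\varepsilon$ on $U_\varepsilon\times\cP$, where
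$U_\varepsilon=\{|x|<\varepsilon/C\}$, which vanishes for $p\notin K$ and satisfies
\begin{equation*}
Dh_\varepsilon=0,\qquad |h_\varepsilon|\leq C\varepsilon,\qquad M_j[h_\varepsilon]=M_j^\varepsilon\quad(0\leq j\leq r).
\end{equation*}
\end{lemma}

\begin{proof}
Consider the metric $g_{\mu\nu}(\varepsilon x)dx^\mu dx^\nu$, its orthonormal frame $e_a^\mu(\varepsilon x)\partial_\mu$, the one-form
$\varepsilon\alpha_\mu(\varepsilon x)dx^\mu$, and the tensors $\hat M_j$ whose frame components are those of
$M_j^\varepsilon(\varepsilon x)/\varepsilon$. All of them are analytic in $(x,\varepsilon)$, also at $\varepsilon=0$. The map
$(x,p)\mapsto(\varepsilon x,p)$ takes the operator $\hat D$ of these data to $\varepsilon D$, and the family $\hat M_j$ is admissible for them.

Change the frame by a constant Lorentz transformation $L$ near the identity, and apply proposition \ref{dusts} with $\sigma=(\varepsilon,L)$. Going
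back to the frame with $L=\mathrm{Id}$, we get
\begin{equation*}
\hat M_j=\int_\Sigma\rho(x,\varepsilon,L,s)\,u_{LP(s)}^{\otimes j}\,ds.
\end{equation*}
Average this identity against a smooth probability density $\psi(L)dL$ with small support. The Lorentz group acts transitively on $\cP$, so
$(L,s)\mapsto LP(s)$ is a submersion. The pushforward of $\psi\rho\,dL\,ds$ is therefore of the form $\bar\rho(x,\varepsilon,P)d\nu(P)$, where
$\bar\rho$ is smooth and vanishes for $P$ outside a compact subset of $\Omega$. It solves (\ref{cont}) for each $P$, and
$\hat M_j=\int_\cP\bar\rho\,u_P^{\otimes j}d\nu$.

Hence $\hat h=(\bar\rho/J)\circ\Psi^{-1}$, extended by zero, solves $\hat D\hat h=0$ and has moments $\hat M_j$. For $(x,\varepsilon)$ near $(0,0)$,
it is bounded and vanishes for $p$ outside a fixed compact set $K\subset\Omega$. Take $h_\varepsilon(x,p)=\varepsilon\hat
h(x/\varepsilon,\varepsilon,p)$.
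\end{proof}

\begin{theorem}\label{moments}
Let $(M,g)$ be an analytic spacetime, $m\geq0$, and $M_0,\dots,M_r$ analytic symmetric tensor fields satisfying (\ref{adm}) with $\alpha=0$. Suppose
that their values at $o$ are the moments of a function $\varphi\in C_c^\infty(\cP)$ with $\varphi\geq0$ and $\varphi\not\equiv0$. Then near $o$ there
is a smooth solution $f\geq0$ of the Vlasov equation, with compact support in momentum, such that $M_j[f]=M_j$ for $0\leq j\leq r$. Moreover,
$f(o,\cdot)$ can be taken uniformly as close to $\varphi$ as we want.
\end{theorem}

\begin{proof}
Choose the frame so that $e_3$ is orthogonal to a momentum where $\varphi>0$, and take $\Omega=\{\varphi>0\}$. The formula
$f_0(x,u_P(x))=\varphi(P)$, extended by zero, defines a smooth solution $f_0\geq0$ of $\xi f_0=0$ near $o$. Its moments
\begin{equation*}
M_j[f_0](x)=\int_\cP\varphi(P)\,J(x,P)\,u_P(x)^{\otimes j}d\nu(P)
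\end{equation*}
are analytic, because $J$ and $u_P$ are. The family $M_j-M_j[f_0]$ is admissible and vanishes at $o$, so lemma \ref{small} applies to it, with no
dependence on $\varepsilon$. For $x$ near $o$, the function $f_0$ has a positive lower bound on $K$. Thus $f=f_0+h_\varepsilon$ is non negative if
$\varepsilon$ is small.
\end{proof}

The theorem is not true for arbitrary smooth tensors.

\begin{example}\label{nonanalytic}
\emph{In Minkowski space, take $T=\partial_t\otimes\partial_t+\wp(t)\sum_i\partial_i\otimes\partial_i$, with $\wp$ smooth and $0<\wp<1/3$. It is
divergence free. Suppose that $T=T[f]$ near the origin, for a solution $f\geq0$ of the Vlasov equation. There are functions $\psi_n$, supported in a
fixed small ball of $\mathbb{R}^3$ and with integral one, whose derivatives of order $n$ are bounded by $C^{n+1}n^n$, \cite[Section 1.4]{HorALPDO}.
If $v=(p^1,p^2,p^3)/p^0$, then $\partial_tf=-v\cdot\nabla f$ and
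\begin{equation*}
\wp^{(n)}(t)=\int\!\!\int\big((v\cdot\nabla)^n\psi_n\big)\,(p^1)^2f\,d\nu\,dx.
\end{equation*}
Since $|v|\leq1$ and $\int(p^1)^2f\,d\nu<1/3$, we get $|\wp^{(n)}|\leq C_1^{n+1}n^n$. So $\wp$ must be analytic.}
\end{example}

We can now decide which analytic metrics are generated by collisionless matter.

\begin{theorem}\label{rainich}
Let $(M,g)$ be an analytic spacetime and $T=Ric-\frac12Rg+\Lambda g$. There is a smooth function $f$, with $f(o,\cdot)\not\equiv0$, such that $(g,f)$
solves the Einstein-Vlasov system near $o$ if and only if the following conditions hold.
\begin{enumerate}
\item $T$ is positive definite at $o$ as a quadratic form.

\item If $m>0$, then $\tr T<0$ at $o$. If $m=0$, then $\tr T=0$ near $o$.
\end{enumerate}
In this case, $f$ can be taken with compact support in momentum.
\end{theorem}

\begin{proof}
The conditions are necessary because $T(\theta,\theta)=\int\theta(p)^2f\,d\nu$ for any covector $\theta$, and $\tr T=-m^2\int f\,d\nu$.

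Conversely, by (1) there is an orthonormal basis at $o$ in which $T$ is diagonal, with positive entries $(\mu,\wp_1,\wp_2,\wp_3)$. By (2), this vector
lies in the convex cone $\mathcal{O}$ given by $\wp_i>0$ and $\sum_i\wp_i<\mu$ if $m>0$, or by $\wp_i>0$ and $\sum_i\wp_i=\mu$ if $m=0$. Consider
the non zero functions $\varphi\geq0$ in $C_c^\infty(\cP)$ which are even in $p^1$, in $p^2$ and in $p^3$. Their second moments are diagonal and form
a convex subcone of $\mathcal{O}$. Concentrating $\varphi$ near momenta with velocities $(\pm v_1,\pm v_2,\pm v_3)$, we approximate the ray of
$(1,v_1^2,v_2^2,v_3^2)$, so this subcone is dense. A dense convex subset of a relatively open convex set is the whole set. Hence $T(o)=T[\varphi]$
for some such $\varphi$, and $N[\varphi]=n_0e_0$ with $n_0>0$.

Let $u$ be any analytic unit timelike field with $u(o)=e_0$. Integrating along $u$, we find an analytic function $n$ with $\dv(nu)=0$ and $n(o)=n_0$.
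Put $M_2=T$ and $M_1=nu$. Put $M_0=-\tr T/m^2$ if $m>0$, and let $M_0$ be the constant $\int\varphi\,d\nu$ if $m=0$. This family is admissible by the
Bianchi identity, and theorem \ref{moments} gives $f$.
\end{proof}

\section{Perfect fluids}

A perfect fluid spacetime satisfies $Ric-\frac12Rg+\Lambda g=(\mu+\wp)u\otimes u+\wp g$, where $u$ is a future pointing unit timelike field. Its
shear is the trace free symmetric part of $\nabla u$ on $u^\perp$. If it is generated by a non zero distribution function, then $0<3\wp<\mu$ when
$m>0$, and $0<3\wp=\mu$ when $m=0$. Locally, for analytic solutions, nothing else is required.

\begin{theorem}\label{fluid}
Let $(M,g,u,\mu,\wp)$ be an analytic perfect fluid spacetime. Suppose that $m>0$ and $0<3\wp<\mu$, or that $m=0$ and $0<3\wp=\mu$. Then each point has
a neighborhood on which there is a smooth function $f\geq0$, with compact support in momentum, such that $(g,f)$ solves the Einstein-Vlasov system
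and
\begin{equation*}
T[f]=(\mu+\wp)u\otimes u+\wp g,\qquad N[f]=nu,\quad n>0.
\end{equation*}
\end{theorem}

\begin{proof}
Apply theorem \ref{rainich}, using in its proof the velocity of the fluid as the field $u$.
\end{proof}

\begin{example}\label{bianchi}
\emph{Consider the Bianchi I metric $g=-dt^2+\sum_ia_i(t)^2dx_i^2$. Write $a_i=ae^{\beta_i}$ with $\sum_i\beta_i=0$, and $H=\dot a/a$. The Einstein
equation for a perfect fluid with $u=\partial_t$ reads
\begin{equation}\label{BI}
\dot\beta_i=\frac{c_i}{a^3},\qquad 3H^2=\mu+\Lambda+\frac{c^2}{a^6},\qquad \dot H=-\frac{\mu+\wp}{2}-\frac{c^2}{a^6},
\end{equation}
where the $c_i$ are constants with $\sum_ic_i=0$ and $2c^2=\sum_ic_i^2$. The shear has eigenvalues $c_i/a^3$. Take $\Lambda=0$, $c\neq0$, and
$\wp=\gamma\mu$ with $0<\gamma\leq1/3$, so that $\mu=\mu_0a^{-3(1+\gamma)}$ with $\mu_0>0$. The solutions with $H>0$ are analytic, barotropic and
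expanding, and their shear never vanishes. By theorem \ref{fluid} they are locally Einstein-Vlasov spacetimes, with massive particles if
$\gamma<1/3$ and massless ones if $\gamma=1/3$. They are counterexamples to the conjecture.}
\end{example}

\begin{remark}
\emph{The conclusion of the conjecture does hold if the third moment is isotropic, in the spirit of \cite{ETM}. Indeed, let $h=g+u\otimes u$ and
suppose that
\begin{equation*}
M_3^{abc}[f]=A_1u^au^bu^c+A_2(u^ah^{bc}+u^bh^{ac}+u^ch^{ab}).
\end{equation*}
Then $A_2>0$ where $f\not\equiv0$, and the trace free part of $\dv M_3[f]=0$ on $u^\perp$ is $2A_2$ times the shear.}
\end{remark}

For geodesic and expanding observers, the vanishing of the dipole, the quadrupole and the octupole of collisionless radiation implies a
Robertson-Walker geometry, \cite{ETM,CM}. The dipole and the quadrupole of the energy integrated intensity are the energy flux and the anisotropic
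stress. These two alone are not enough.

\begin{corollary}
There are spacetimes filled with expanding dust and collisionless radiation which are nowhere Robertson-Walker, although at every event the observer
moving with the dust measures no energy flux and no anisotropic stress in the radiation.
\end{corollary}

\begin{proof}
Solve (\ref{BI}) with $c\neq0$, $H>0$, $\mu=\mu_1a^{-3}+\mu_2a^{-4}$ and $3\wp=\mu_2a^{-4}$, where $\mu_1,\mu_2>0$. The radiation part of $T$ is
analytic, trace free, divergence free and positive definite. The proof of theorem \ref{rainich} uses only these properties, so this part is locally
$T[f]$ for a massless Vlasov field. The timelike eigenvector $\partial_t$ of the Ricci tensor has shear, so the metric is not Robertson-Walker.
\end{proof}

We turn to collisions. A \textit{J\"uttner distribution} is a function
\begin{equation*}
E(x,p)=\exp\big(\phi(x)+g(u,p)/\Theta(x)\big),
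\end{equation*}
where $\Theta>0$ is the temperature. Its current is parallel to $u$ and $T[E]$ is a perfect fluid. The equations $\dv N[E]=0$ and $\dv T[E]=0$ are
the Euler equations of the relativistic ideal gas. The model of Anderson and Witting \cite{AW}, with relaxation time $\tau>0$, is
\begin{equation}\label{AW}
\xi f=-\frac{g(u_f,p)}{\tau}\,(E_f-f).
\end{equation}
Here $u_f$ is the unit future timelike eigenvector of $T[f]$, and $E_f$ is the J\"uttner distribution with velocity $u_f$ which has the same particle
and energy densities as $f$, relative to $u_f$.

\begin{theorem}\label{collisions}
Let $(M,g)$ be an analytic spacetime, $m\geq0$, and $\tau>0$ an analytic function. Let $E$ be an analytic J\"uttner distribution which solves the
Euler equations. Then near each point there is a smooth solution $f>0$ of (\ref{AW}) with $N[f]=N[E]$ and $T[f]=T[E]$.
\end{theorem}

\begin{proof}
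If $f$ has these moments, then $u_f=u$ and $E_f=E$. So, taking $\alpha=-g(u,\cdot)/\tau$, we have to solve the linear equation $Df=\alpha(p)E$ with
the prescribed $N$ and $T$.

Let $f_\varepsilon$ be the solution of this equation which equals $E$ on the spacelike hypersurface $\{x^0=-\varepsilon\}$. To compute it, follow the
geodesic through $(x,p)$, parametrized by $t=x^0$, and write $E(t)$ for the values of $E$ along it. Then
\begin{equation*}
f_\varepsilon(x,p)=e^{-\int_{-\varepsilon}^{x^0}A}E(-\varepsilon)+\int_{-\varepsilon}^{x^0}e^{-\int_t^{x^0}A}A(t)E(t)\,dt,
\end{equation*}
where $A=\alpha(p)/\xi x^0$ is positive and only depends on the direction of $p$. In particular, $f_\varepsilon>0$ on $\{x^0>-\varepsilon\}$.

The set of future causal directions is compact. Hence the formula extends holomorphically to $(x,\varepsilon)$ in a complex neighborhood of $(0,0)$
which is independent of $p$. On this neighborhood $\operatorname{Re}(g(u,p)/\Theta)\leq-c_0p^0$ along the geodesics, for some $c_0>0$, so
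$f_\varepsilon$ and its derivatives decay exponentially as $p^0\rightarrow\infty$. Therefore the moments of $f_\varepsilon$ are analytic in
$(x,\varepsilon)$. For $j=1,2$, the Euler equations give
\begin{equation*}
\dv M_j[f_\varepsilon]+i_\alpha M_j[f_\varepsilon]=M_{j-1}[\alpha(p)E]=\dv M_j[E]+i_\alpha M_j[E].
\end{equation*}
So $M_j^\varepsilon=M_j[E]-M_j[f_\varepsilon]$, $0\leq j\leq2$, is an $\alpha$-admissible family, and it vanishes at $(x,\varepsilon)=(0,0)$.

Apply lemma \ref{small} with $\Omega=\cP$. The set $U_\varepsilon$ lies in $\{x^0>-\varepsilon\}$. On $U_\varepsilon\times K$, the function
$f_\varepsilon$ has a positive lower bound which is independent of $\varepsilon$, for small $\varepsilon$. Thus $f=f_\varepsilon+h_\varepsilon$ is
positive when $\varepsilon$ is small, and it has the required moments.
\end{proof}

If $(g,E)$ solves the Einstein-Euler system, then $(g,f)$ solves the Einstein equation coupled to (\ref{AW}). For the ideal gas, (\ref{BI}) and the
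conservation of particles form an analytic system of ordinary differential equations, and we can take $c\neq0$. So the conjecture also fails with
these collisions, however short the relaxation time is.

\section{Closed Bianchi I spacetimes}

The metrics of example \ref{bianchi} descend to $I\times\mathbb{T}^3$, where $I$ is an interval. They are Einstein-Vlasov solutions near each point,
but the following result shows that they are not on any neighborhood of a compact slice, in the class of distribution functions of theorem
\ref{fluid}.

\begin{theorem}\label{closed}
Let $g=-dt^2+\sum_ia_i(t)^2dx_i^2$ on $I\times\mathbb{T}^3$. Suppose that $(g,f)$ solves the Einstein-Vlasov system, where $f\not\equiv0$ is smooth
and has compact support over each slice. If $T[f]$ is a perfect fluid with velocity $\partial_t$, then $g$ is a Robertson-Walker metric.
\end{theorem}

\begin{proof}
The momenta $q_i=g(p,\partial_i)$ are conserved, so the average $\bar f(q)$ of $f$ over $\mathbb{T}^3$ does not depend on $t$. By the Einstein
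equation, the components of $T[f]$ only depend on $t$, and they are equal to their averages. Thus the energy density and the principal pressures are
\begin{equation*}
\mu=\frac{1}{a^3}\int p^0\bar f\,dq,\qquad \wp_i=\frac{1}{a^3}\int\frac{q_i^2}{a_i^2p^0}\,\bar f\,dq,\qquad
p^0=\Big(m^2+\sum_i\frac{q_i^2}{a_i^2}\Big)^{1/2}.
\end{equation*}
They are analytic functions of $(a_1,a_2,a_3)$, so the $a_i$ solve an autonomous analytic system of second order. Extend them to its maximal
solution. By analyticity, the equalities $\wp_1=\wp_2=\wp_3$ and (\ref{BI}) remain true. We have to prove that $c=0$.

Suppose that $c\neq0$. Since $\dot H<0$, after reversing time if necessary we can assume that $H\geq H_0>0$ for $t\leq t_0$. If $a$ had a positive
lower bound, the past interval of existence would be finite. Then $\dot\beta_i$, $\beta_i$ and $H$ would be bounded, and the solution could be
extended. Hence $a\rightarrow0$ towards the past.

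At a time when $a\leq1$, order the indices so that $a_1\leq a_2\leq a_3$. Then $a_1p^0\leq(m^2+|q|^2)^{1/2}$ and $a_3p^0\geq|q_3|$, so
\begin{equation*}
\frac{1}{a_1}\int\frac{q_1^2\,\bar f}{(m^2+|q|^2)^{1/2}}\,dq\leq a^3\wp_1=a^3\wp_3\leq\frac{1}{a_3}\int|q_3|\bar f\,dq.
\end{equation*}
Therefore the $\beta_i$ stay bounded as $a\rightarrow0$, and $\mu=O(a^{-4})$. But then (\ref{BI}) gives
$d\beta_i/d\ln a=c_i/(a^3H)\rightarrow\sqrt3\,c_i/|c|$, so some $\beta_i$ is unbounded. This contradiction shows that $c=0$.
\end{proof}

\end{document}
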